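\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sharp bounds on the length of the central path\\ in bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-concordant barrier with parameter $\nu$ turns a bounded convex domain into a Riemannian manifold. Nesterov and Nemirovski showed that the central path is at most $O(\nu^{1/4})$ times longer than the shortest curve reaching the same objective value. We prove that the exponent $1/4$ cannot be lowered. It is attained by the standard logarithmic barrier on polytopes without redundant constraints, and by the universal, entropic and canonical barriers. For the barriers of conic programming we also find the constant: the worst ratio for long paths is $\nu^{1/4}/\sqrt2+O(\nu^{-1/4})$. The upper bound is certified by an explicit Bellman function, and the examples are modelled on the corresponding optimal control.
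\end{abstract}

Keywords: central path, self-concordant barrier, Hessian metric, Bellman function

MSC 2020: 90C51, 90C25, 53A15, 49L20

\section{Introduction}

Let $Q\subset\mathbb R^n$ be a bounded open convex set. A \emph{self-concordant barrier} on $Q$ with parameter $\nu\ge1$ is a $C^3$ function $F$ with positive definite Hessian which tends to $+\infty$ at $\partial Q$ and satisfies
\[ |F'''(x)[h,h,h]|\le 2\|h\|_x^3,\qquad |F'(x)[h]|\le\sqrt\nu\,\|h\|_x, \]
where $\|h\|_x^2=F''(x)[h,h]$ \cite{NN94}. The Hessian is a Riemannian metric on $Q$. We denote its geodesic distance by $d^R$.

We call $F$ \emph{conic} if $Q$ is an affine section of the interior of a regular convex cone $K$, and $F$ is the restriction of a self-concordant barrier $\hat F$ on $K$ with $\hat F(ax)=\hat F(x)-\nu\log a$ for all $a>0$. The basic example is the \emph{logarithmic barrier} $-\sum_{i=1}^m\log r_i(x)$ of a polytope $\{r_1>0,\dots,r_m>0\}$, for which $\nu=m$.

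For an objective $c\ne0$, the \emph{central path} consists of the minimizers $x(t)$ of $t\langle c,x\rangle+F(x)$, $t\ge0$. It starts at the analytic center $x(0)$. Put
\[ L(t)=\int_0^t\|\dot x(u)\|_{x(u)}\,du,\qquad
\rho(t)=\inf\{d^R(x(0),z):z\in Q,\ \langle c,z\rangle\le\langle c,x(t)\rangle\}. \]
Riemannian length measures the number of short steps, i.e., steps of local norm at most $1/2$, needed to trace a curve \cite{NT02}. Thus $L(t)$ is the cost of following the central path, and $\rho(t)$ is the least cost at which any sequence of short steps achieves the same objective value.

Nesterov and Todd \cite{NT02} proved that the primal-dual central path is geodesic up to a factor $\sqrt2$. In the primal setting considered here, Nesterov and Nemirovski \cite{NN08} bounded $L$ by $O(\nu^{1/4})$ times $\rho$, up to a correction depending only on $\nu$. To our knowledge it has remained open whether this power of $\nu$ really occurs, and we know of no earlier bounded example in which any power occurs.

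We settle this question. We begin with the upper bound. Its first part is the estimate of \cite{NN08} with explicit constants.

\begin{theorem}\label{thm:upper}
Let $F$ be a self-concordant barrier with parameter $\nu$ on a bounded domain, and put $C_\nu=\frac14\nu^{1/4}(2+\log\nu)$. Then for every objective and every $t\ge0$
\[ L(t)\le\nu^{1/4}\rho(t)+C_\nu. \]
If $F$ is conic, then
\[ L(t)\le\sqrt{\frac{1+\sqrt\nu}{2}}\;\rho(t)+C_\nu. \]
\end{theorem}

The second factor is sharp up to a shift of $\nu$ by 3, already in the plane.

\begin{theorem}\label{thm:triangle}
For every $\nu>4$ there exist a conic barrier with parameter $\nu$ on a triangle and an objective such that
\[ \liminf_{t\to\infty}\frac{L(t)}{\rho(t)}>\sqrt{\frac{1+\sqrt{\nu-3}}{2}}. \]
\end{theorem}

Hence the best factor for conic barriers equals $\nu^{1/4}/\sqrt2+O(\nu^{-1/4})$. For general barriers the two theorems determine it up to $\sqrt2+o(1)$. We do not close this last gap, and we do not claim that $C_\nu$ is optimal.

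The barrier in Theorem \ref{thm:triangle} is built for the purpose. However, the same exponent occurs in linear programming, and it persists if the path is followed only loosely. For the logarithmic barrier and $M\ge1$, let $\mathcal N_M$ be the set of points $y$ for which there is a $t\ge0$ with $M^{-1}\le r_i(y)/r_i(x(t))\le M$ for all $i$.

\begin{theorem}\label{thm:log}
Let $k\ge2$ be a power of two, $n=k^2+k-1$, $m=3n-1$, and let $M\ge1$ be an integer. Put $S=4k\log(mM)$. There exist a polytope in $\mathbb R^n$ with $m$ facets, an objective and a $T>0$ such that for the logarithmic barrier
\[ S-\log m\le\rho(T)\le d^R(x(0),x(T))\le73\,S, \]
while every curve in $\mathcal N_M$ from $x(0)$ to $\{z:\langle c,z\rangle\le\langle c,x(T)\rangle\}$ has length at least $\frac12\sqrt k\,S$. In particular,
\[ L(T)\ge\frac{m^{1/4}}{207}\,\rho(T). \]
\end{theorem}

The coefficients of the polytope are rational numbers with $O(\sqrt m\log(mM))$ bits. For $M$ polynomial in $m$, the target is reachable in $O(m^{1/2}\log m)$ short steps, but a short-step method confined to $\mathcal N_M$ needs $\Omega(m^{3/4}\log m)$ of them.

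Every barrier on this polytope has parameter at least $n$. The universal \cite{NN94,LY21}, entropic \cite{BE19,Chewi} and canonical \cite{H14,Fox15} barriers have parameter at most $n+1$, but they behave no better.

\begin{theorem}\label{thm:natural}
Let $n$ be as in Theorem \ref{thm:log}. For each of the universal, entropic and canonical barriers there exist polytopes in $\mathbb R^n$, objectives and values $T$, with $\rho(T)$ arbitrarily large, such that
\[ L(T)\ge\frac{n^{1/4}}5\,\rho(T). \]
\end{theorem}

Our method comes from Hildebrand \cite{H20}. He bounded the length of line segments in centro-affine metrics by writing it as the objective of a control problem and exhibiting a Bellman function. The central path is a line segment in the dual coordinates $F'(x)$, so the same approach applies to it.

Polytopes with very large coefficients, on which the central path is essentially determined by the maximal values of the slacks, were used by Allamigeon, Benchimol, Gaubert and Joswig \cite{ABGJ}, and for general barriers in \cite{AGV}. We borrow this device. Long central paths were produced earlier by means of redundant constraints \cite{DNT}. These works concern curvature and iteration counts rather than the ratio $L/\rho$.

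Section \ref{sec:strategy} sets up the control problem. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper} and Theorem \ref{thm:triangle} in Section \ref{sec:triangle}. In Section \ref{sec:log} we construct the polytope and prove Theorem \ref{thm:log}, and in Section \ref{sec:natural} we prove Theorem \ref{thm:natural}.

\section{Proof strategy: a control problem along the central path}\label{sec:strategy}

Let $g(x)=\langle c,x\rangle-\inf_Q\langle c,\cdot\rangle$, and let $\|\cdot\|_x^*$ be the dual local norm. We use two standard facts \cite[Theorem 2.1.1, Proposition 2.3.2]{NN94}. The open unit ball of $\|\cdot\|_x$ around $x$ lies in the domain, and therefore
\begin{equation}\label{dikin}
\|d\log g\|_x^*\le1 .
\end{equation}
Moreover,
\begin{equation}\label{semi}
F'(x)[z-x]\le\nu\qquad\text{for all }x\in Q,\ z\in\overline Q.
\end{equation}

On the central path $F'(x(t))=-tc$, whence $\dot x=-F''(x)^{-1}c$. Introduce the time $s=\log t$ and the variables
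\[ G=t\,g(x(t)),\qquad\lambda=t\,\|c\|^*_{x(t)}. \]
Then $0<G\le\nu$ by \eqref{semi}, $\lambda\le\sqrt\nu$, and
\begin{equation}\label{dynamics}
\frac{dG}{ds}=G-\lambda^2,\qquad\frac{dL}{ds}=\lambda,\qquad\frac{dF}{ds}=\lambda^2,\qquad\frac{d\log g}{ds}=-\frac{\lambda^2}G.
\end{equation}
We regard $G$ as the state and $\lambda\ge0$ as the control.

The distance $\rho$ will be bounded from below by the increment of a Lipschitz function $\Psi=F-\beta\log g$ with $\beta>0$. It then remains to bound
\[ L(t)-\kappa\bigl(\Psi(x(t))-\Psi(x(0))\bigr)=\int_{-\infty}^{\log t}\Bigl(\lambda-\kappa\lambda^2\Bigl(1+\frac\beta G\Bigr)\Bigr)ds \]
from above, for a suitable $\kappa>0$. Suppose that $B\in C^1[0,\infty)$ satisfies $B(0)=0$ and the Bellman inequality
\begin{equation}\label{bellman}
\lambda-\kappa\lambda^2\Bigl(1+\frac\beta G\Bigr)\le B'(G)(G-\lambda^2)\qquad\text{for all }G>0,\ \lambda\ge0.
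\end{equation}
The right-hand side is the derivative of $B(G)$ along \eqref{dynamics}, and $G\to0$ as $s\to-\infty$. Integration gives
\begin{equation}\label{verified}
L(t)\le\kappa\bigl(\Psi(x(t))-\Psi(x(0))\bigr)+B(G(t)).
\end{equation}
The control which turns \eqref{bellman} into an equality will tell us what the worst examples must look like.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Set $\beta=\sqrt\nu$ and $\kappa=\frac1{2\sqrt\beta}$. To find $B$, maximize over $\lambda$ in \eqref{bellman} and require equality. This yields $(B'-\kappa)(GB'-\kappa\beta)=0$, and we take the smaller root.

\begin{lemma}\label{lem:B}
The function
\[ B(G)=\begin{cases}\kappa G,&G\le\beta,\\ \kappa\beta\bigl(1+\log(G/\beta)\bigr),&G\ge\beta,\end{cases} \]
is increasing and of class $C^1$, satisfies \eqref{bellman}, and has $B(0)=0$, $B(\nu)=C_\nu$.
\end{lemma}

\begin{proof}
The two branches and their derivatives agree at $G=\beta$. For $G\le\beta$, inequality \eqref{bellman} reads $\lambda\le\kappa(\beta\lambda^2/G+G)$. For $G\ge\beta$ it reads $\lambda\le\kappa(\lambda^2+\beta)$. Both follow from the arithmetic-geometric mean inequality, because $2\kappa\sqrt\beta=1$. Finally, $B(\nu)=\frac12\nu^{1/4}(1+\frac12\log\nu)$.
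\end{proof}

\begin{lemma}\label{lem:lip}
On $Q$ we have $\|d\Psi\|_x^*\le\Lambda$, where $\Lambda=2\sqrt\nu$ in general and $\Lambda=\sqrt{2\nu+2\sqrt\nu}$ if $F$ is conic.
\end{lemma}

\begin{proof}
The general bound follows from \eqref{dikin} and the triangle inequality.

Let $F$ be conic, and replace the ambient space by the linear hull of $Q$. Since $Q$ is bounded, $\overline Q$ is then a base of $K$. Hence $g$ extends to a linear function which is positive on the interior of $K$, and \eqref{dikin} holds for this extension and $\hat F$. Homogeneity gives $\hat F''(x)x=-\hat F'(x)$ and $\hat F'(x)[x]=-\nu$. In the dual metric of $\hat F$ we therefore have
\[ \langle d\hat F,d\hat F\rangle=\nu,\qquad\langle d\hat F,-d\log g\rangle=d\log g\,[x]=1. \]
It follows that the squared norm of $d\hat F-\beta\,d\log g$ is at most $\nu+2\beta+\beta^2=2\nu+2\sqrt\nu$. Restricting a covector to $Q$ does not increase its norm.
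\end{proof}

On a level set of $\hat F$, the estimate for $d\log g$ used here is the one in \cite[Lemma 4.2]{H20}, with $\mu=\sqrt{\nu-1}$.

We can now prove the theorem. Let $z\in Q$ satisfy $g(z)\le g(x(t))$. Since $x(t)$ minimizes $tg+F$, we have $F(z)\ge F(x(t))$, and hence $\Psi(z)\ge\Psi(x(t))$. By Lemma \ref{lem:lip},
\[ \Psi(x(t))-\Psi(x(0))\le\Lambda\rho(t). \]
Now \eqref{verified}, Lemma \ref{lem:B} and $G\le\nu$ give $L(t)\le\kappa\Lambda\rho(t)+C_\nu$. The product $\kappa\Lambda$ equals $\nu^{1/4}$ in the general case and $\sqrt{(1+\sqrt\nu)/2}$ in the conic case. This proves Theorem \ref{thm:upper}.

\medskip

Equality in \eqref{bellman} holds along the stationary trajectory $G=\lambda^2=\sqrt\nu$. On a worst central path the barrier should thus behave as if $\sqrt\nu$ slacks were shrinking at any given moment. Along the shortcut, Lemma \ref{lem:lip} should be nearly tight. This happens if one slack shrinks quickly while about $\nu$ slacks shrink slowly and simultaneously. The next two sections realize this pattern.

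\section{Proof of Theorem \ref{thm:triangle}}\label{sec:triangle}

Let $K=\mathbb R^3_+$, $Q=\{x>0:x_1+x_2+x_3=1\}$, and $g(x)=x_1$. Put $k=\sqrt{\nu-3}>1$. For $a\in(1,k)$ close to 1 consider the weight vectors
\[ p=(k,\ a,\ \nu-k-a),\qquad q=(a,\ \nu-2a,\ a). \]
All their entries are at least $a$, the entries of each sum to $\nu$, and $\nu>3a$. Our barrier is a smoothed maximum of the two corresponding weighted logarithmic barriers.

Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. For $R\ge1$ let $\chi_R(r)=R\chi(r/R)$, and define
\[ \hat F(x)=-\sum_ip_i\log x_i+\chi_R(r(x)),\qquad r(x)=-\sum_i(q_i-p_i)\log x_i. \]

\begin{lemma}
For large $R$ the function $\hat F$ is a logarithmically homogeneous self-concordant barrier on $K$ with parameter $\nu$.
\end{lemma}

\begin{proof}
The function $r$ is invariant under dilations, which gives the homogeneity. Since $\chi_R\ge0$, the function $\hat F$ tends to $+\infty$ at $\partial K$.

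Differentiate in a direction $h$. Put $v_i=h_i/x_i$ and $w=p+\chi_R'(r)(q-p)$, so that $w_i\ge a$. Then
\[ \hat F''=\sum_iw_iv_i^2+\chi_R''\,(r')^2,\qquad
\hat F'''=-2\sum_iw_iv_i^3+3\chi_R''\,r'r''+\chi_R'''\,(r')^3, \]
where $r'=-\sum(q_i-p_i)v_i$ and $r''=\sum(q_i-p_i)v_i^2$. With $N^2=\sum w_iv_i^2\le\hat F''$ we have $|v_i|\le N/\sqrt a$. The derivatives $\chi_R'',\chi_R'''$ are uniformly $O(1/R)$. Hence $|\hat F'''|\le(2a^{-1/2}+O(1/R))N^3\le2N^3$ for large $R$. The bound on $\hat F'$ follows from homogeneity.
\end{proof}

\emph{The central path.} For the barrier $-\sum p_i\log x_i$ the central path is the line $x_2:x_3=p_2:p_3$. Write $x_1=e^{-\sigma}$. On this line $r=(a-k)\sigma+O(1)$ is eventually negative, so the line is eventually the central path of $F=\hat F|_Q$ as well. Its speed with respect to $\sigma$ tends to $\sqrt k$. Hence $L=(\sqrt k+o(1))\sigma$.

\emph{The shortcut.} Let $\theta=\frac{k-a}{\nu-3a}$ and consider the curve
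\[ x_1=e^{-\sigma},\qquad x_2=be^{-\theta\sigma},\qquad x_3=1-x_1-x_2,\qquad\sigma\ge1. \]
Along it $r=-(\nu-3a)\log b-(q_3-p_3)\log x_3$, which exceeds $R$ if $b>0$ is small. There the metric is $\sum q_i(d\log x_i)^2$, and the squared speed tends to $a+(\nu-2a)\theta^2$. Consequently
\[ \liminf_{t\to\infty}\frac{L(t)^2}{\rho(t)^2}\ge\frac k{a+(\nu-2a)\theta^2}. \]
We have $\frac{\nu-2}{(\nu-3)^2}<\frac1{\nu-4}=\frac1{k^2-1}$. As $a\to1$, the right-hand side above therefore tends to
\[ \frac k{1+\frac{(\nu-2)(k-1)^2}{(\nu-3)^2}}>\frac k{1+\frac{k-1}{k+1}}=\frac{k+1}2. \]
Choosing $a$ close enough to 1 proves Theorem \ref{thm:triangle}.

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

We want $k$ blocks of $k$ variables which shrink one block after another along the central path, but which could also shrink all at once. The blocks must be started and stopped by auxiliary variables whose own movement is cheap. A binary tree achieves this.

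Let $k=2^D$, $\tau>0$, $S=k\tau$ and $\Delta_d=2^{-d}S$. For $0\le d<D$ take one node of depth $d$ for each dyadic subinterval of $[0,S]$ of length $\Delta_d$. For each dyadic subinterval of length $\Delta_D=\tau$ take $k$ nodes of depth $D$, called leaves. Denote the depth of a node $v$ by $|v|$, its interval by $[a_v,b_v]$, and the root by $o$. For $v\ne o$, the parent $\bar v$ is the node of depth $|v|-1$ whose interval contains that of $v$.

The number of nodes of depth $d$ is $N_d=2^d$ for $d<D$, and $N_D=k^2$. There are $n=k^2+k-1$ nodes in total, and
\begin{equation}\label{sum}
\sum_{d=0}^D\sqrt{N_d}\,\Delta_d=S\Bigl(1+\sum_{d<D}2^{-d/2}\Bigr)<(3+\sqrt2)S.
\end{equation}

The polytope $P\subset\mathbb R^n$ is defined by the $m=3n-1$ inequalities
\begin{equation}\label{P}
0<x_v<1\quad(\text{all }v),\qquad x_v<e^{a_v-a_{\bar v}}x_{\bar v}+e^{a_v-b_v}\quad(v\ne o).
\end{equation}
The objective is $g(x)=x_o$.

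Near $0$ and near $(1,\dots,1)$ the polytope coincides with the unit cube. The last inequality in \eqref{P} can be made tight alone by taking all coordinates other than $x_v$ very small. Hence all $m$ inequalities define facets. The origin is a simple vertex, so every barrier on $P$ has parameter at least $n$ \cite[Proposition 2.3.6]{NN94}.

For $s\ge0$ put $s_o=s$, and for $v\ne o$ let $s_v$ be the point of $[a_v,b_v]$ closest to $s$. Define
\[ \eta_v(s)=e^{a_v-s_v}. \]
Thus $\eta_o=e^{-s}$, while any other $\eta_v$ decreases only when $s$ runs through $[a_v,b_v]$.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item[(i)] $\eta(s)\in\overline P$ for all $s\ge0$.
\item[(ii)] If $x\in P$ and $x_o=e^{-s}$, then $x_v\le(|v|+1)\eta_v(s)\le m\,\eta_v(s)$ for all $v$.
\item[(iii)] On the central path of the logarithmic barrier, $r_i(x(t))\ge r_i(z)/m$ for all $i$ and all $z\in\overline P$ with $z_o\le x_o(t)$. For $t=0$ this holds for all $z\in\overline P$.
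\end{enumerate}
\end{lemma}

\begin{proof}
Since the intervals are nested, $s_v$ is also the point of $[a_v,b_v]$ closest to $s_{\bar v}$. This means that
\[ \eta_v=\min\bigl\{1,\ \max\{e^{a_v-a_{\bar v}}\eta_{\bar v},\ e^{a_v-b_v}\}\bigr\}. \]
Assertion (i) follows at once, and (ii) follows by induction on the depth. Applying the equation $F'(x(t))=-tc$ to $z-x(t)$ gives
\[ \sum_i\frac{r_i(z)}{r_i(x(t))}=m+t(z_o-x_o(t)), \]
which implies (iii).
\end{proof}

Now choose $\tau=4\log(mM)$. By (iii) with $z=\eta(0)$, all coordinates of $x(0)$ are at least $1/m$. Define $T$ by $x_o(T)=e^{-S}$. Then $\rho(T)\ge S-\log m$ by \eqref{dikin}.

\begin{lemma}\label{lem:long}
Every curve in $\mathcal N_M$ from $x(0)$ to $\{y_o\le e^{-S}\}$ has length at least $\frac12\sqrt k\,S$.
\end{lemma}

\begin{proof}
Let $y\in\mathcal N_M$ and $y_o=e^{-s}$. Let $x(t)$ be a corresponding central point, with $x_o(t)=e^{-s'}$. Then $|s-s'|\le\log M$. Since $\log\eta_v$ is 1-Lipschitz, Lemma \ref{lem:profile} yields
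\[ y_v\ge\frac{x_v(t)}M\ge\frac{\eta_v(s')}{mM}\ge\frac{\eta_v(s)}{mM^2}. \]

Put $y^0=x(0)$, and for $j=1,\dots,k$ let $y^j$ be the first point of the curve with $y_o=e^{-j\tau}$. Each of the $k$ leaves $v$ with interval $[(j-1)\tau,j\tau]$ satisfies
\[ y_v^{j-1}\ge\frac1{mM^2},\qquad y_v^j\le me^{-\tau}. \]
So $\log y_v$ changes by at least $\tau-2\log(mM)=\tau/2$ between these two points. The metric $\sum_i(d\log r_i)^2$ dominates $\sum_v(d\log y_v)^2$. Hence each of the $k$ arcs has length at least $\sqrt k\,\tau/2$.
\end{proof}

\begin{lemma}\label{lem:short}
We have $d^R(x(0),x(T))\le73\,S$.
\end{lemma}

\begin{proof}
Write $u=x(0)$ and $w=x(T)$. By Lemma \ref{lem:profile}, $w_v\le me^{-\tau}\le1/m\le u_v$ for all $v$. Let $y^{(d)}$ be the point with coordinates $u_v$ for $|v|<d$ and $w_v$ for $|v|\ge d$. We move along the polygon $u=y^{(D+1)},y^{(D)},\dots,y^{(0)}=w$.

\emph{Slacks at the vertices.} Consider the inequalities \eqref{P} belonging to a node $v$, and put $\Delta=\Delta_{|v|}$. At $u$ and at $w$ their slacks are at least $e^{-\Delta}/m$. This follows from Lemma \ref{lem:profile} (iii), with $z=\eta(S)$ for the inequality $x_v>0$ and $z=0$ for the others.

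At a point $y^{(d)}$ the only further combination of values is $(x_v,x_{\bar v})=(w_v,u_{\bar v})$. For it the slack of the last inequality is at least as large as at $u$. So the polygon lies in $P$.

The slacks of $v$ never exceed $e^\Delta+1$. Hence the values of any one of them at the vertices of the polygon differ by a factor of at most $2me^{2\Delta}\le e^{3\Delta}$.

\emph{Length of the edges.} Let $r$ be a positive affine function of $\theta\in[0,1]$ with $R^{-1}\le r(1)/r(0)\le R$. Then
\[ \frac{|r'|}{r}\le\frac{R-1}{1+(R-1)\theta}+\frac{R-1}{1+(R-1)(1-\theta)}, \]
and the right-hand side has integral $2\log R$. Thus a group of $N$ such slacks contributes at most $2\sqrt N\log R$ to the length of an edge.

On the edge from $y^{(d+1)}$ to $y^{(d)}$, only the slacks belonging to nodes of depth $d$ and one slack for each node of depth $d+1$ change. Its length is therefore at most $6\sqrt{3N_d}\,\Delta_d+6\sqrt{N_{d+1}}\,\Delta_{d+1}$, where $N_{D+1}=0$. By \eqref{sum} the total is less than $6(1+\sqrt3)(3+\sqrt2)S<73\,S$.
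\end{proof}

The central path lies in $\mathcal N_M$, so the two lemmas give $L(T)/\rho(T)\ge\sqrt k/146$. Since $m=3k^2+3k-4<4k^2$, this exceeds $m^{1/4}/207$. Theorem \ref{thm:log} is proved.

\section{Proof of Theorem \ref{thm:natural}}\label{sec:natural}

All three barriers are defined on every open convex set $Q\subset\mathbb R^n$ which contains no line.
\begin{itemize}
\item The universal barrier is $F_Q(x)=\log\operatorname{vol}\,(Q-x)^\circ$, where $^\circ$ denotes the polar.
\item The entropic barrier is the Legendre transform of $\xi\mapsto\log\int_Qe^{\langle\xi,z\rangle}dz$.
\item The canonical barrier is the restriction to $\{1\}\times Q$ of the convex solution of $\det\hat F''=e^{2\hat F}$ on the cone over $Q$ which tends to $+\infty$ at the boundary. This solution is logarithmically homogeneous of degree $n+1$.
\end{itemize}
On bounded sets they are self-concordant barriers with parameter $\nu\le n+1$ \cite{LY21,Chewi,H14,Fox15}. Apart from this we need only the following known properties.

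\begin{lemma}\label{lem:axioms}
Each of the three families satisfies:
\begin{enumerate}
\item[(a)] $F_{AQ}(Ax)=F_Q(x)-\log|\det A|$ for invertible affine maps $A$;
\item[(b)] if $Q\subset Q'$, then $F_Q\ge F_{Q'}$ on $Q$;
\item[(c)] if $\overline{Q_j}\to\overline Q$ in the Kuratowski sense, then $F_{Q_j}\to F_Q$ pointwise on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) is a change of variables. For the universal and entropic barriers, (b) is immediate from the definitions.

For the universal barrier, (c) holds because the polars converge. For the entropic barrier, the Laplace transforms converge pointwise. This follows from dominated convergence where the limit is finite, and from Fatou's lemma elsewhere. Their logarithms then epi-converge, and so do the Legendre transforms \cite[Theorems 7.17, 11.34]{RW}. This gives (c).

For the canonical barrier, suppose first that $K\setminus\{0\}$ lies in the interior of $K'$. Then $\hat F_K-\hat F_{K'}$ is constant on rays and attains a minimum. There $\hat F_K''\succeq\hat F_{K'}''$, so the minimum is nonnegative by the equation. A regular cone is mapped strictly inside itself by linear maps arbitrarily close to the identity. Since (a) holds for linear maps of the cone, we obtain (b) in general. Squeezing $K_{Q_j}$ between two such images of $K_Q$ gives (c); compare \cite{BH13}.
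\end{proof}

We use the polytope $P$ of Section \ref{sec:log} with $F=F_P$. We keep $k$ fixed and let $\tau\to\infty$. The symbols $O(1)$ and $o(1)$ refer to this limit.

\begin{lemma}\label{lem:speed}
Uniformly over $s\in[0,S]$ with $\operatorname{dist}(s,\tau\mathbb Z)\ge\sqrt\tau$, the quantities $G$ and $\lambda^2$ at $t=e^s$ tend to $k+D$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of pairs $(\tau,s)$ for which $s$ lies in the $j$-th interval of length $\tau$, with $j$ fixed. Call a node \emph{active} if its interval contains $s$. There are $k+D$ active nodes, and the parent of an active node is active.

\emph{Rescaling.} In the coordinates $z_v=x_v/\eta_v(s)$ the polytope becomes
\[ P_\tau:\qquad0<z_v<e^{s_v-a_v},\qquad z_v<e^{s_v-s_{\bar v}}z_{\bar v}+e^{s_v-b_v}\quad(v\ne o). \]
Every exponent is either zero or tends to $\pm\infty$. In the limit the constraints are as follows.
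\begin{itemize}
\item The root satisfies $z_o>0$, and any other active node satisfies $0<z_v<z_{\bar v}$.
\item An inactive node with an active parent satisfies $0<z_v<1$.
\item The constraints of the remaining nodes involve only inactive variables. They imply $0<z_v<1$ if $s_v=a_v$, and $0<z_v<z_{\bar v}+1$ if $s_v=b_v$.
\end{itemize}
The limiting system is strictly feasible. Hence $P_\tau$ converges to a polyhedron $P_\infty$, which is the product of a cone in the active variables and a bounded polytope in the others.

\emph{The value function.} For $t>0$ put $\varphi_\tau(t)=\min_z(tz_o+F_{P_\tau}(z))$, and define $\varphi_\infty$ likewise. By (a), the minimizer for $\varphi_\tau(t)$ corresponds to the point $x(te^s)$. Therefore $G=\varphi_\tau'(1)$ and $\lambda^2=-\varphi_\tau''(1)$.

By (a), the barrier of a simplicial cone is its logarithmic barrier plus a constant. Every facet of $P_\infty$ lies in a facet of a translated simplicial cone containing $P_\infty$. By (b), $F_{P_\infty}$ thus tends to $+\infty$ at the boundary, and it is at least $\mathrm{const}-\sum_v\log z_v$. It follows that $tz_o+F_{P_\infty}$ has compact sublevel sets in $P_\infty$. Property (c) and convexity now give $\varphi_\tau\to\varphi_\infty$ pointwise.

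Dividing the active variables by $t$ preserves $P_\infty$. Hence (a) gives
\[ \varphi_\infty(t)=\varphi_\infty(1)+(k+D)\log t. \]

\emph{Derivatives.} We have $0<t\varphi_\tau'\le\nu$ and $0<-t^2\varphi_\tau''\le\nu$. Moreover $|\varphi_\tau'''|=|F_{P_\tau}'''[\dot z,\dot z,\dot z]|\le2|\varphi_\tau''|^{3/2}$, where $z(t)$ is the minimizer. By the Arzel\`a--Ascoli theorem, $\varphi_\tau\to\varphi_\infty$ locally in $C^2$. This proves the claim.
\end{proof}

Put $T=e^{S-\sqrt\tau}$. Lemma \ref{lem:speed} and \eqref{dynamics} yield, for large $\tau$,
\begin{equation}\label{Lnatural}
L(T)\ge(1-o(1))\sqrt k\,S,\qquad x_o(T)=G/T\ge e^{-S}.
\end{equation}

\begin{lemma}\label{lem:natural_short}
We have $\rho(T)\le(3+\sqrt2)S+O(1)$.
\end{lemma}

\begin{proof}
\emph{Length of a segment.} Let $x\in P$, $z\in\overline P$, $y(u)=z+e^{-u}(x-z)$ and $f(u)=F(y(u))$. Then $y'=z-y$ and $y''=-y'$. Hence $\|y'\|_y^2=f''+f'$, and $f'\le\nu$ by \eqref{semi}. By the Cauchy--Schwarz inequality, the arc $0\le u\le U$ has length at most
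\begin{equation}\label{segment}
\sqrt{U\bigl(f(U)-f(0)+\nu+F'(x)[x-z]\bigr)}.
\end{equation}

\emph{Values of the barrier.} For $0\le d\le D+1$ define a point $w^{(d)}$ by
\[ w^{(d)}_v=4^{-|v|-1}\quad(|v|<d),\qquad w^{(d)}_v=4^{-|v|-1}e^{-\Delta_{|v|}}\quad(|v|\ge d). \]
For each of these points $w$, the box $\prod_v(w_v/2,2w_v)$ satisfies \eqref{P}. Compare $P$ with this box and with the positive orthant. Properties (a) and (b) give
\[ F(w)=-\sum_v\log w_v+O(1). \]
The comparison with the orthant also bounds $F$ from below on $P$, independently of $\tau$.

\emph{The shortcut.} First go from $x=x(0)$ to $w^{(D+1)}$, and let $z$ be the point where this ray leaves $P$. The set $P$ lies in the unit cube and contains a ball of fixed radius around $w^{(D+1)}$. Hence $U=O(1)$. Since $F'(x)=0$, the length \eqref{segment} is $O(1)$.

Next go from $x=w^{(d+1)}$ to $w^{(d)}$, for $d=D,\dots,0$. Let $z$ be obtained from $x$ by setting the coordinates of depth $d$ to zero. Then $U=\Delta_d$. Both $z$ and $2x-z$ lie in $\overline P$, so $F'(x)[x-z]\le\nu$ by \eqref{semi}. The length of this segment is therefore at most
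\[ \sqrt{\Delta_d(N_d\Delta_d+O(1))}=\sqrt{N_d}\,\Delta_d+O(1). \]
The end point satisfies $w_o^{(0)}<e^{-S}\le x_o(T)$. Summing with \eqref{sum} proves the lemma.
\end{proof}

Finally, $n=k^2+k-1\le\frac54k^2$. Combining \eqref{Lnatural} with Lemma \ref{lem:natural_short}, we get
\[ \liminf_{\tau\to\infty}\frac{L(T)}{\rho(T)}\ge\frac{\sqrt k}{3+\sqrt2}\ge\frac{(4/5)^{1/4}}{3+\sqrt2}\,n^{1/4}>\frac{n^{1/4}}5. \]
Since $L(T)\to\infty$, Theorem \ref{thm:upper} shows that $\rho(T)\to\infty$ too. Theorem \ref{thm:natural} follows.

\end{document}
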